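\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{changebreak}
\theorembodyfont{\rm}
\newtheorem{sdef}{Definition}[section]
\newtheorem{sprop}[sdef]{Proposition}
\newtheorem{sthm}[sdef]{Theorem}
\newtheorem{slem}[sdef]{Lemma}
\newtheorem{scor}[sdef]{Corollary}
\newtheorem{sques}[sdef]{Question}

\newcommand{\AD}{{\sf AD}}
\newcommand{\ADR}{{\sf AD}_{\mathbb R}}
\newcommand{\DCR}{{\sf DC}_{\mathbb R}}
\newcommand{\sTD}{{\sf sTD}}
\newcommand{\bL}{{\bf L}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\PPP}{{\mathbb P}}
\newcommand{\QQQ}{{\mathbb Q}}
\newcommand{\RRR}{{\mathbb R}}
\newcommand{\Can}{2^\omega}
\newcommand{\omom}{\omega^\omega}
\newcommand{\omlom}{\omega^{<\omega}}
\newcommand{\NI}[1]{{\sf N}_I({\bf L}[#1])}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\et}{{}^\frown}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pf}{\noindent{\bf Proof :}\\}
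\newcommand{\pfof}[1]{\noindent{\bf Proof of #1 :}\\}
\newcommand{\qed}{\begin{flushright}{\sf q.e.d.}\end{flushright}}

\begin{document}

\begin{center}
{\LARGE Determinacy and measurability\\
for c.c.c.\ forcing--algebras}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove in ${\sf ZF}+\DCR+\AD$ that every set of reals is measurable with
respect to every Suslin c.c.c.\ forcing. More generally, this holds for every
projective c.c.c.\ $\sigma$--ideal, and for every $\sigma$--linked
$\sigma$--ideal of whatever complexity. For these ideals every relation has a
Borel uniformization almost everywhere, and wellordered unions of null sets
are null. Earlier theorems of this generality assume $\AD^+$ or $\ADR$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A forcing notion which adds a real comes with an ideal of null sets and an
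algebra of measurable sets. {\sc Brendle} and {\sc L\"owe} \cite{BL99}
studied these algebras for {\sc Hechler}, {\sc Laver}, {\sc Miller} and
{\sc Sacks} forcing, and matched measurability on the second projective level
with transcendence over $\bL$. At the other end of the subject lies the
question which axioms make {\it all} sets measurable. The classical candidate
is the Axiom of Determinacy, $\AD$. It implies {\sc Lebesgue} measurability
\cite{MS64}, the {\sc Baire} property, and measurability for {\sc Sacks},
{\sc Miller} \cite{K77} and {\sc Laver} forcing \cite{GRSS}. Each proof uses
a game on the integers made for the forcing at hand, and many further games
of this kind are found in \cite{Z08}.

One game fits every forcing, namely the {\sc Banach--Mazur} game in which the
players choose conditions ({\it cf.} \cite{L98}). Its moves are reals,
however, so $\AD$ does not apply to it, and the general theorems have needed
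stronger axioms. Answering a question of {\sc Khomskii} (\cite{Kh12},
Question 2.6.5), {\sc Ikegami} \cite{I22} showed that ${\sf DC}+\ADR$ makes
every set regular for every $\sigma$--ideal with a proper quotient, and that
${\sf DC}+\AD^+$ does so if the ideal is ${\bf\Delta}^2_1$. It is not known
whether $\AD$ is enough. The question contains the old problem whether $\AD$
implies that all sets are {\sc Ramsey} ({\it cf.} \cite{P76} and \cite{Ka03},
\S27).

In this work we give a positive answer for the definable c.c.c.\ forcings.
The terms are defined in section \ref{Defs}.

\medskip
\noindent{\bf Main Theorem} (${\sf ZF}+\DCR+\AD$)\\
Let $I$ be a $\sigma$--ideal of {\sc Borel} sets which is either projective
and c.c.c., or $\sigma$--linked. Then:
\begin{enumerate}
\item every set of reals is $I$--measurable;
\item every relation on the reals is uniformized $I$--almost everywhere by a
{\sc Borel} function;
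\item every wellordered union of $I$--null sets is $I$--null.
\end{enumerate}

The first alternative covers all {\sc Suslin} c.c.c.\ forcings (Theorem
\ref{ccc}). The second involves no definability, and covers for instance
{\sc Mathias} and {\sc Laver} forcing relative to an arbitrary filter
(Theorem \ref{linked}). Our methods do not reach {\sc Mathias} forcing
itself, and the {\sc Ramsey} problem remains open.

The $\sigma$--linked case is the easier one. It follows from a single
covering game, and for particular forcings such as {\sc Hechler}'s the
conclusion may well be known to experts. The general c.c.c.\ case rests on an
inversion theorem (\ref{inversion}): there is a projective function $\Phi$
such that, for any real $a$, almost every real $y$ is of the form $\Phi(u)$
for some $u\geq_T a$ {\it with $y$ generic over $\bL[u]$}.

Two earlier ideas enter here. {\sc Peng}, {\sc Wu} and {\sc Yu} \cite{PWY}
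combine jump inversion with pointed trees to derive {\sc Lebesgue}
measurability from strong {\sc Turing} determinacy, a result they credit to
{\sc Woodin}. We follow their plan, but they obtain the inversion from a
lowness theorem which is special to randomness. We obtain it by coding
information into the order in which three reals leave a countable set, a
device adapted from {\sc Veli\v ckovi\'c} and {\sc Woodin} \cite{VW98} and
from {\sc Groszek} and {\sc Slaman} \cite{GS98}. The new point is that the
chain condition alone allows the three reals to be kept {\it jointly} harmless
for the generic (\ref{key} and \ref{selfcover}).

Section \ref{Defs} fixes the notation. In section \ref{General} we reduce
the Main Theorem to finding projective subsets. Section \ref{Linkedsec}
treats $\sigma$--linked ideals. Section \ref{Codingsec} contains the coding,
and section \ref{cccsec} applies it to projective c.c.c.\ ideals; these two
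sections do not depend on section \ref{Linkedsec}. We end with an overview
and two questions in section \ref{Summ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main definitions and notation}\label{Defs}

Our base theory is ${\sf ZF}+\DCR$, and we indicate where $\AD$ is assumed.
Countable choice for reals is used without comment. Thus every {\sc Borel}
set has a code, and the classical theory of {\sc Borel} and analytic sets
\cite{K95} is available. The set with code $c$ is $B_c$. Reals are elements
of $\Can$, and $x\oplus y$ is the real obtained by interleaving $x$ and $y$.
Other uncountable Polish spaces are identified with $\Can$ by {\sc Borel}
isomorphisms when we speak of ideals on them.

By an {\it ideal} we mean a nonempty family $I$ of {\sc Borel} subsets of
$\Can$ which is closed under {\sc Borel} subsets and countable unions and
does not contain $\Can$. A set is {\it null} if it is contained in a member
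of $I$. The words {\it conull} and {\it almost all} refer to this notion. We
write $A\subseteq_I B$ if $A\setminus B$ is null. The {\sc Borel} sets not in
$I$ are called {\it positive}; they form the forcing $\PPP_I$. A set is
{\it $I$--measurable} if it differs from a {\sc Borel} set by a null set.
Finally,
$$\NI{u}:=\bigcup\{B_c : c\in\bL[u]\mbox{ and }B_c\in I\}.$$

\begin{sdef}
An ideal $I$ is called
\begin{itemize}
\item {\it c.c.c.}, if every family $\cal F$ of {\sc Borel} sets has a
countable subfamily ${\cal F}_0$ with $B\subseteq_I\bigcup{\cal F}_0$ for all
$B\in\cal F$;
\item {\it $\sigma$--linked}, if $\PPP_I=\bigcup_{n\in\omega}P_n$, where any
two members of the same $P_n$ have positive intersection;
\item {\it projective}, if $\{c : B_c\in I\}$ is projective.
\end{itemize}
\end{sdef}
Under the Axiom of Choice the first clause is equivalent to the usual chain
condition for $\PPP_I$.

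\begin{sdef}
${\sf U}(I)$ is the following statement: for every $R\subseteq\Can\times\Can$
there are a {\sc Borel} set $B$ and a {\sc Borel} function $f:B\to\Can$ whose
graph is contained in $R$, such that $\dom(R)\setminus B$ is null.
\end{sdef}
Applied to $R=A\times\Can$, this shows that every set $A$ is $I$--measurable.

We have two sources of examples.
\begin{enumerate}
\item {\it {\sc Suslin} c.c.c.\ forcings.} Let $\QQQ$ be such a forcing and
$\dot y$ a name for a real, both coded by the real $a$. Put $B_c\in I$ if
$\QQQ$ forces $\dot y\notin B_c$ over $\bL[a,c]$. By the absoluteness
theorems of \cite{JS88} ({\it cf.} \cite{BJ95}, section 3.6), $\QQQ$ is
c.c.c.\ in every inner model of ZFC containing $a$, all such models
containing $c$ agree on whether $B_c\in I$, and $I$ is a projective ideal.
It is also c.c.c.\ in our sense. Indeed, let $\cal F$ be a set of codes, and
add a wellordering $G$ of the reals with countable conditions. By $\DCR$ no
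reals are added. The ZFC--model $\bL[G,{\cal F}]$ contains all reals and a
countable subfamily as required, and this subfamily is coded by a real.

\item {\it Topological forcings.} Let $\cal T$ be a {\sc Baire} topology
refining the topology of a Polish space. Suppose it has a base
$\bigcup_n{\cal B}_n$ of {\sc Borel} sets such that any two members of the
same ${\cal B}_n$ meet. Every dense open set contains a dense union of
countably many basic sets, so the $\cal T$--meager {\sc Borel} sets form an
ideal $I$. This ideal is $\sigma$--linked: let $P_n$ consist of the
{\sc Borel} sets which are comeager in a member of ${\cal B}_n$. Every
$I$--measurable set has the {\sc Baire} property in $\cal T$. The dominating
topology of {\sc Hechler} forcing is of this kind, with one ${\cal B}_n$ for
each stem. So are the eventually different topology and the topologies of
{\sc Mathias} and {\sc Laver} forcing relative to any proper filter containing
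the cofinite sets.
\end{enumerate}

We use these standard consequences of $\AD$:
\begin{itemize}
\item[(A1)] Every set of reals has the {\sc Baire} property.
\item[(A2)] Every projective set is {\sc Suslin}, and every projective
relation is uniformized by a projective function (\cite{Mo09}, 6C).
\item[(A3)] The club filter on $\omega_1$ is a countably complete ultrafilter
({\sc Solovay}; \cite{Ka03}, \S28). Every $\bL[u]$ has only countably many
reals, so $\NI{u}\in I$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{General Results}\label{General}

\begin{slem}\label{linkedccc}
Every $\sigma$--linked ideal is c.c.c.
\end{slem}
\pf
Let $\cal F$ be given. For each $n$ choose, if possible, some $F_n\in\cal F$
which contains a member of $P_n$, and let $U$ be the union of the chosen
sets. Suppose $B\in\cal F$ and $B\setminus U$ is positive, say
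$B\setminus U\in P_n$. Then $F_n$ is defined, and the member of $P_n$ inside
$F_n$ is disjoint from $B\setminus U$. This is impossible.\qed

The next result is {\sc Solovay}'s genericity argument \cite{S70}, combined
with a standard fact about weakly compact cardinals. For projective ideals,
and in the presence of $\AD^+$, the conclusion is also contained in
\cite{I22}.

\begin{sprop}[$\AD$]\label{Suslin}
Let $I$ be c.c.c., $T$ a set of ordinals and $\varphi$ a formula. Then
$A=\{y : \bL[T,y]\models\varphi(T,y)\}$ is $I$--measurable. In particular,
every projective set is $I$--measurable.
\end{sprop}
\pf
Let $M$ be the class of sets which are hereditarily ordinal definable from
the parameters $T$ and $I$, and let $\kappa=\omega_1$. Then $M$ is a model of
ZFC in which, by (A3), $\kappa$ is measurable. So $V_\alpha^M$ is countable
for every $\alpha<\kappa$.

Consider the formulas in $V_\kappa^M$ built from letters $p_n$ by negation
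and infinite disjunction. Reading $p_n$ as ``$y(n)=1$'', each of them defines
a {\sc Borel} set. Identify two formulas if their sets differ by a null set.
This relation belongs to $M$. In $M$, the quotient is a $\kappa$--complete
Boolean algebra $\AAA$, and joins of fewer than $\kappa$ elements are given
by unions. As $I$ is c.c.c., $\AAA$ has no antichain of size $\kappa$. Hence
$\AAA$ is complete in $M$.

We claim that $|\AAA|<\kappa$ in $M$, and argue in $M$. For inaccessible
$\alpha<\kappa$, let $\AAA_\alpha$ be the subalgebra given by the formulas in
$V_\alpha$. It is closed under joins of fewer than $\alpha$ elements. Since
$\kappa$ is $\Pi^1_1$--indescribable, there is an inaccessible
$\alpha<\kappa$ such that $\AAA_\alpha$ has no antichain of size $\alpha$.
Given $X\subseteq\AAA_\alpha$, take an antichain of $\AAA_\alpha$ which is
maximal among those consisting of elements below members of $X$. Its join
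lies in $\AAA_\alpha$, and by maximality it is the join of $X$ in $\AAA$.
By induction on formulas, $\AAA=\AAA_\alpha$.

So $M$ contains only countably many subsets of $\AAA$. Choose a representing
{\sc Borel} set $B^b$ for each $b\in\AAA$. The Boolean operations, and the
joins of the maximal antichains in $M$, agree with the corresponding set
operations outside one null set. Hence for almost all $y$ the set
$G_y=\{b : y\in B^b\}$ is $\AAA$--generic over $M$, and $y$ is the value under
$G_y$ of the name $\dot y$ given by the $p_n$. Let $b$ be the Boolean value of
``$\bL[T,\dot y]\models\varphi(T,\dot y)$''. For these $y$ we have $y\in A$
iff $y\in B^b$.

The last assertion follows from (A2), because {\sc Suslin} sets have the
stated form by the absoluteness of wellfoundedness.\qed

\begin{slem}[$\AD$]\label{reduction}
Let $I$ be c.c.c. Suppose that every relation whose domain is not null
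contains a projective relation whose domain is not null. Then ${\sf U}(I)$
holds.
\end{slem}
\pf
Let $R'$ be projective, with $\dom(R')$ not null, and let $F$ be a projective
function uniformizing $R'$. By \ref{Suslin}, the sets $\dom(R')$ and
$\{y : F(y)(n)=1\}$ are {\sc Borel} after removing a single member of $I$. So
$R'$ contains the graph of a {\sc Borel} function with positive domain. By
hypothesis the same is true for any relation whose domain is not null.

Now let $R$ be arbitrary, and let $\cal F$ consist of the domains of the
{\sc Borel} functions contained in $R$. Take ${\cal F}_0$ as in the definition
of c.c.c., and glue corresponding functions to one {\sc Borel} function
$f\subseteq R$ with domain $B=\bigcup{\cal F}_0$. If $\dom(R)\setminus B$ were
not null, the first paragraph would give a positive member of $\cal F$
disjoint from $B$.\qed

\begin{slem}\label{unions}
If ${\sf U}(I)$ holds, then every wellordered union of null sets is null.
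\end{slem}
\pf
Let $\lambda$ be least such that some union $A=\bigcup_{\alpha<\lambda}A_\alpha$
of null sets is not null. Clearly $\lambda$ is a limit. For $y\in A$ let
$\rho(y)$ be the least $\alpha$ with $y\in A_\alpha$. Each set
$\{x\in A : \rho(x)\leq\rho(y)\}$ is null. By ${\sf U}(I)$ there are a
positive $B\subseteq A$ and a {\sc Borel} function $c$ on $B$ such that this
set is contained in $B_{c(y)}\in I$ for all $y\in B$.

For $y,y'\in B$ put $y\prec y'$ if $y'\notin B_{c(y)}$. This relation is
analytic, and it is wellfounded because $y\prec y'$ implies
$\rho(y)<\rho(y')$. Its rank is therefore countable (\cite{K95}, 31.1). So
the set $D$ of points of some fixed rank is not null. But
$D\subseteq B_{c(y)}$ for any $y\in D$, a contradiction.\qed

For the Main Theorem it thus remains to verify the hypothesis of
\ref{reduction} in the two cases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

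\section{$\sigma$--linked Ideals}\label{Linkedsec}

\begin{sthm}[$\AD$]\label{linked}
${\sf U}(I)$ holds for every $\sigma$--linked ideal $I$.
\end{sthm}

Fix sets $P_n$ witnessing that $I$ is $\sigma$--linked. In our game one
player names a conull set, and he has to disclose how its pieces are situated
with respect to the $P_n$. For a tree $S$ on $2\times\omega$ and
$s\in\omlom$, put
$$C_s(S):=\{y : \exists\alpha\supseteq s\;\;(y,\alpha)\in[S]\}.$$
Note that $C_s(S)=\bigcup_j C_{s\et j}(S)$.

\begin{sdef}
A {\it certificate} is a pair $(S,r)$ such that all $C_s(S)$ are {\sc Borel},
$C_\emptyset(S)$ is conull, and
$$r=\{(s,n) : \mbox{some member of $P_n$ is a subset of }C_s(S)\}.$$
\end{sdef}
Every conull {\sc Borel} set is $C_\emptyset(S)$ for some certificate, since it
is the one--to--one projection of a closed set (\cite{K95}, 13.7 and 15.1).
We regard pairs $(S,r)$ as reals by way of their characteristic functions.

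A {\it block} is a string $0^k1i$ with $k\in\omega$ and $i<2$. A real $z$ with
infinitely many 1's is in a unique way a concatenation of blocks
$0^{k_0}1i_0\,0^{k_1}1i_1\dots$, and we put $D(z):=\la i_0,i_1,\dots\ra$. For
other $z$ we leave $D(z)$ undefined.

\medskip
\pfof{\ref{linked}}
Let $R$ be a relation whose domain is not null. Player I plays a real $z$ and
player II a real $w$, bit by bit. Player I wins if one of the following
holds:
\begin{itemize}
\item[(a)] $D(z)$ is undefined and $w$ is not a certificate;
\item[(b)] $D(z)=y\oplus v$ with $(y,v)\in R$, and if $w=(S,r)$ is a
certificate, then $y\in C_\emptyset(S)$.
\end{itemize}

Suppose I has a winning strategy, and write $\pi(w)$ for the real it produces
against $w$. Then
$$R':=\{(y,v) : \exists w\;\;D(\pi(w))=y\oplus v\}$$
is an analytic subset of $R$. As II may play any certificate, $\dom(R')$
meets every conull {\sc Borel} set. By \ref{linkedccc} and \ref{reduction} it
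is thus enough to show that II has no winning strategy.

Suppose II has one, and let $(S(z),r(z))$ be its answer to $z$. This depends
continuously on $z$. For a finite concatenation of blocks $\sigma$, let
$z_\sigma:=\sigma\,000\dots$ By (a), the answer to $z_\sigma$ is a
certificate. Write $C_s(\sigma)$ for $C_s(S(z_\sigma))$. We claim that for
all $\sigma$, $s$, $m$ and $i<2$,
$$C_s(\sigma)\subseteq_I\bigcup_{k\geq m}C_s(\sigma0^k1i).\eqno(1)$$
Otherwise the difference of the two sides belongs to some $P_n$. Then
$(s,n)\in r(z_\sigma)$. By continuity, $(s,n)\in r(z_{\sigma0^k1i})$ for large
$k$. So $C_s(\sigma0^k1i)$ contains a member of $P_n$, and this member is
disjoint from the difference. That contradicts the choice of $P_n$.

Since $\dom(R)$ is not null, there is $(y,v)\in R$ such that
$y\in C_\emptyset(\emptyset)$ and $y$ is not an exception to any of the
countably many inclusions (1). Let $t=y\oplus v$. We define increasing
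sequences $\sigma_j$ and $s_j$ with $|s_j|=j$ and $y\in C_{s_j}(\sigma_j)$,
starting with the empty strings. Given $\sigma_j$ and $s_j$, we have
$(y|j,s_j)\in S(z_{\sigma_j})$. Choose $m$ such that $(y|j,s_j)\in S(z)$ for
all $z\supseteq\sigma_j0^m$. By (1) there is $k\geq m$ such that
$y\in C_{s_j}(\sigma_{j+1})$ for $\sigma_{j+1}:=\sigma_j0^k1t(j)$. Then extend
$s_j$ to $s_{j+1}$ with $y\in C_{s_{j+1}}(\sigma_{j+1})$.

Let $z=\bigcup_j\sigma_j$ and $\alpha=\bigcup_js_j$. Then $D(z)=y\oplus v$,
and $(y|j,\alpha|j)\in S(z)$ for all $j$. So I wins this play by (b), a
contradiction.\qed

\begin{scor}[$\AD$]
Every set has the {\sc Baire} property in the dominating topology, in the
eventually different topology, and in the {\sc Mathias} and {\sc Laver}
topologies of any proper filter on $\omega$ containing the cofinite sets.
\end{scor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

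\section{Coding with Three Reals}\label{Codingsec}

The last proof depends on the compatibility of the answers to the eventually
zero reals $z_\sigma$, and c.c.c.\ ideals need not allow this. For an example,
force a binary tree $T$ by finite approximations together with finitely many
reals promised to be branches, no two of them eventually equal. This forcing
is {\sc Suslin} c.c.c.\ by a $\Delta$--system argument. The events
``$x\in[T]$'' are all positive, and they are incompatible for distinct,
eventually equal $x$. If the ideal were $\sigma$--linked, $\Can$ would be a
countable union of sets without two eventually equal members, contrary to
(A1).

We shall therefore replace the $z_\sigma$ by a countable set adapted to the
problem at hand. This leaves us little control over how a real deviates from a
given one. What we keep under control is {\it which of three reals} deviates
next.

Let $Z=(\Can)^3$, with points $z=(z_0,z_1,z_2)$. For
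$C\subseteq Z\times\Can$ let $C(z):=\{y : (z,y)\in C\}$.

\begin{sdef}
A {\it key} is a pair $e=(\la w_k : k\in\omega\ra,m_0)$, consisting of a
sequence of reals and a natural number. For $x\in2^{<\omega}$ let $\nu(x)$ be
the least $k$ with $x\subseteq w_k$, or $\infty$ if there is none. A real $b$
{\it switches at} $m$ if $\nu(b|m)\neq\nu(b|(m+1))$.

Given $z\in Z$, run through the levels $m\geq m_0$ and at each level write
down, in increasing order, those $i<3$ for which $z_i$ switches at $m$. Then
contract each run of equal entries to one entry. If an infinite sequence
$i_0,i_1,\dots$ results, let $D_e(z)$ be the $t\in\Can$ with
$$i_{k+1}\equiv i_k+1+t(k)\pmod 3\quad\mbox{for all }k.$$
Otherwise let $D_e(z)$ be constantly 0.
\end{sdef}
The map $(e,z)\mapsto D_e(z)$ is {\sc Borel}. We note two properties of
switches.
\begin{itemize}
\item[(S1)] Whether $b$ switches at $m$ depends only on $b|(m+1)$.
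\item[(S2)] A real $b$ listed in the key switches only finitely often. If it
does not switch at any level $\geq m$, and $b'\neq b$ is listed in the key
with $b'|m=b|m$, then $b'$ switches at some level $\geq m$.
\end{itemize}
For (S2), observe that $\nu(b|m)$ is non--decreasing in $m$ and eventually
equals the least index of $b$. Under the assumptions of the second sentence,
$\nu(b'|m)$ is the least index of $b$, which is not an index of $b'$.

The aim of this section is the following.

\begin{sthm}[$\AD$]\label{key}
Let $I$ be a projective c.c.c.\ ideal, and let $N\subseteq Z\times\Can$ be
projective with $N(z)$ null for all $z$. Then there is a key $e$ such that for
almost all $y$,
$$\forall t\in\Can\;\exists z\in Z\;\;(D_e(z)=t\mbox{ and }y\notin N(z)).$$
\end{sthm}

We need two lemmas. The first says that a typical member of a family of
{\sc Borel} sets is covered by countably many other typical members.

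\begin{slem}\label{line}
Let $I$ be c.c.c., let $\la Y_a : a\in\Can\ra$ be a family of {\sc Borel} sets,
and let $x\in2^{<\omega}$. Then comeager many $a\in[x]$ have the following
property: for every comeager $H\subseteq\Can$ there is a countable
$H_0\subseteq H\cap[x]$ with $Y_a\subseteq_I\bigcup_{b\in H_0}Y_b$.
\end{slem}
\pf
Let $\cal F$ consist of the {\sc Borel} sets $B$ such that $B\cap Y_a$ is null
for comeager many $a\in[x]$. This family is closed under countable unions. By
the c.c.c.\ it has a member $B^*$ with $B\subseteq_IB^*$ for all $B\in\cal F$.
We show that every $a\in[x]$ for which $B^*\cap Y_a$ is null has the required
property.

Let $H$ be comeager. By the c.c.c.\ there is a countable
$H_0\subseteq H\cap[x]$ such that $U:=\bigcup_{b\in H_0}Y_b$ satisfies
$Y_b\subseteq_IU$ for all $b\in H\cap[x]$. Then $\Can\setminus U$ belongs to
$\cal F$, so $\Can\setminus U\subseteq_IB^*$. Hence
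$Y_a\setminus U\subseteq_IY_a\cap B^*$, and the latter set is null.\qed

Write $z^{i,a}$ for the result of replacing the coordinate $z_i$ by $a$. Call
$z'$ an {\it $(i,m)$--neighbour} of $z$ if $z'=z^{i,a}$ for some $a\neq z_i$
with $a|m=z_i|m$.

\begin{slem}[$\AD$]\label{selfcover}
Let $I$ be c.c.c., let $C_s\subseteq Z\times\Can$ be {\sc Borel} for
$s\in\omlom$, and let $G\subseteq Z$ be comeager. Then there is a nonempty
countable $E\subseteq G$ such that for all $z\in E$, $i<3$, $m$ and $s$,
$$C_s(z)\subseteq_I\bigcup\{C_s(z') : z'\in E\mbox{ is an
$(i,m)$--neighbour of }z\}.\eqno(2)$$
\end{slem}
\pf
Call $z$ {\it $i$--stable} if for all $s$ and $m$ and all comeager
$H\subseteq\Can$ there is a countable $H_0\subseteq H\cap[z_i|m]$ with
$$C_s(z)\subseteq_I\bigcup_{a\in H_0}C_s(z^{i,a}).$$
Apply \ref{line} to the families $\la C_s(z^{i,a}) : a\in\Can\ra$, for all $s$
and all $x$. It shows that on each line $\{z^{i,a} : a\in\Can\}$ comeager many
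points are $i$--stable. By (A1) and the {\sc Kuratowski--Ulam} theorem
(\cite{K95}, 8.41), the $i$--stable points are comeager in $Z$.

Let $G_0$ be the set of points of $G$ which are $i$--stable for all $i<3$. Let
$G_{k+1}$ be the set of $z\in G_k$ such that each of the three lines through
$z$ meets $G_k$ in a comeager subset of that line. By {\sc Kuratowski--Ulam}
again, all $G_k$ are comeager. So $G_\omega:=\bigcap_kG_k$ is nonempty, and
each of the three lines through a point of $G_\omega$ meets $G_\omega$ in a
comeager set.

Let $z\in G_\omega$, and let $i$, $m$, $s$ be given. Use $i$--stability with
$H=\{a\neq z_i : z^{i,a}\in G_\omega\}$. This yields countably many
$(i,m)$--neighbours $z'\in G_\omega$ of $z$ whose sets $C_s(z')$ almost cover
$C_s(z)$. Start with one point of $G_\omega$ and close off under such choices
in $\omega$ steps, using $\DCR$. The resulting set is $E$.\qed

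\pfof{\ref{key}}
By (A2) there is a projective function $c$ with
$N(z)\subseteq B_{c(z)}\in I$ for all $z$. By (A1) it is continuous on a dense
$G_\delta$--set $G\subseteq Z$. The set
$$C:=\{(z,y) : z\in G\mbox{ and }y\notin B_{c(z)}\}$$
is analytic and coanalytic, hence {\sc Borel}. It is disjoint from $N$, and
$C(z)$ is conull for $z\in G$. Choose a closed $F\subseteq\omom$ and a
continuous bijection $h:F\to C$, and put $C_s:=h[F\cap[s]]$. These sets are
{\sc Borel}, $C_\emptyset=C$, and $C_s=\bigcup_jC_{s\et j}$. Since $F$ is
closed and $h$ is continuous, we also have:
\begin{itemize}
\item[$(*)$] if $\alpha\in\omom$ and $(z^k,y)\in C_{\alpha|k}$ for all $k$,
then the $z^k$ converge to a point $z$ with $(z,y)\in C$.
\end{itemize}

Take $E\subseteq G$ as in \ref{selfcover} and fix $z^0\in E$. Let
$\la w_k : k\in\omega\ra$ list all coordinates of points of $E$. By (S2) there
is $m_0$ such that no coordinate of $z^0$ switches at a level $\geq m_0$.
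This is our key $e$. Almost every $y$ belongs to $C(z^0)$ and is not an
exception to any of the countably many inclusions (2). Fix such a $y$, and
any $t\in\Can$.

Define $i_k<3$ by $i_0=0$ and $i_{k+1}\equiv i_k+1+t(k)\pmod3$. Consecutive
terms of this sequence are different. Starting from $z^0$, $m_0$ and
$s_0=\emptyset$, we construct $z^k\in E$, $m_k\in\omega$ and
$s_k\in\omega^k$ such that:
\begin{enumerate}
\item $(z^k,y)\in C_{s_k}$;
\item no coordinate of $z^k$ switches at a level $\geq m_k$;
\item $s_k\subseteq s_{k+1}$, $m_k<m_{k+1}$, and $z^{k+1}$ is an
$(i_k,m_k)$--neighbour of $z^k$.
\end{enumerate}
Given stage $k$, inclusion (2) provides an $(i_k,m_k)$--neighbour
$z^{k+1}\in E$ of $z^k$ with $(z^{k+1},y)\in C_{s_k}$. Extend $s_k$ by one
entry so that $(z^{k+1},y)\in C_{s_{k+1}}$, and choose $m_{k+1}>m_k$ by (S2).

By $(*)$, the limit $z$ of the $z^k$ satisfies $(z,y)\in C$. Hence
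$y\notin N(z)$.

It remains to compute $D_e(z)$. By clause 3, the coordinates of $z$ agree
with those of $z^{k+1}$ below $m_{k+1}$. By (S1), $z$ and $z^{k+1}$ therefore
have the same switches in the interval $[m_k,m_{k+1})$. The coordinates of
$z^{k+1}$ other than $i_k$ are those of $z^k$, so they do not switch in this
interval. Coordinate $i_k$ of $z^{k+1}$ switches at some level $\geq m_k$ by
(S2), and that level is below $m_{k+1}$ by clause 2. Thus $i_k$ is the only
coordinate of $z$ which switches in $[m_k,m_{k+1})$, and it does switch
there. The contracted sequence in the definition of $D_e(z)$ is
$i_0,i_1,\dots$, and so $D_e(z)=t$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Projective c.c.c.\ Ideals}\label{cccsec}

\begin{sthm}[$\AD$]\label{ccc}
${\sf U}(I)$ holds for every projective c.c.c.\ ideal $I$.
\end{sthm}

We first prove the inversion theorem announced in the Introduction.

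\begin{sthm}[$\AD$]\label{inversion}
Let $I$ be a projective c.c.c.\ ideal. There is a projective function
$\Phi:\Can\to\Can$ such that for every real $a$ and almost all $y$,
$$\forall t\;\exists u\geq_Ta\;\;(\Phi(u)=t\mbox{ and }y\notin\NI{u}).$$
\end{sthm}
\pf
Write each real $u$ as $a\oplus z$, where $a\in\Can$ and $z\in Z$ is
identified recursively with a real. For each $a$, the set
$$N^a:=\{(z,y) : y\in\NI{a\oplus z}\}$$
is projective, and its sections $N^a(z)$ are null by (A3). Call a key $e$
{\it good for} $a$ if it satisfies the conclusion of \ref{key} for $N^a$.
Explicitly, there is $c$ with $B_c\in I$ such that for all $y\notin B_c$ and
all $t$ there is $z$ with $D_e(z)=t$ and $y\notin N^a(z)$. As $I$ is
projective, this is a projective relation between $a$ and $e$. By \ref{key}
every $a$ has a good key, and by (A2) there is a projective function
$a\mapsto e(a)$ which selects one. Now put
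$$\Phi(a\oplus z):=D_{e(a)}(z).$$
This function is as required.\qed

Taking $t=y$, we see that almost every real is recovered by $\Phi$ from a real
$u$ although it avoids all null sets coded in $\bL[u]$.

Call a set of reals {\it cofinal} if every real is recursive in one of its
members. We recall a form of {\sc Martin}'s lemma \cite{Ma68}.

\begin{slem}[{\sc Martin}; $\AD$]\label{Martin}
Every cofinal set $U$ has a closed cofinal subset.
\end{slem}
\pf
Let I play $u$ and II play $w$, bit by bit, and let I win iff $u\in U$ and
$w\leq_Tu$. A strategy $\tau$ for II is defeated by any $u\in U$ with
$\tau\leq_Tu$. So I has a winning strategy. The reals it produces form a
compact cofinal subset of $U$.\qed

\pfof{\ref{ccc}}
Let $R$ be a relation whose domain is not null, and take $\Phi$ from
\ref{inversion}. Put
$$U:=\{u : \Phi(u)=y\oplus v\mbox{ for some }(y,v)\in R\mbox{ with }
y\notin\NI{u}\}.$$
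This set is cofinal. Indeed, given $a$, there is $(y,v)\in R$ such that $y$
lies in the conull set which \ref{inversion} provides for $a$. Applying
\ref{inversion} with $t=y\oplus v$, we get $u\geq_Ta$ in $U$.

By \ref{Martin}, $U$ has a closed cofinal subset $P$. The relation
$$R':=\{(y,v) : y\oplus v\in\Phi[P]\}$$
is projective and contained in $R$. Given $B_c\in I$, choose $u\in P$ with
$c\leq_Tu$ and let $\Phi(u)=y\oplus v$. Then $y\notin\NI{u}\supseteq B_c$. So
$\dom(R')$ is not null, and \ref{reduction} applies.\qed

The Main Theorem now follows from \ref{linked}, \ref{ccc} and \ref{unions}.
By the first example in section \ref{Defs} we get in particular:

\begin{scor}[$\AD$]
Let $\QQQ$ be a {\sc Suslin} c.c.c.\ forcing and $\dot y$ a name for a real.
For every set of reals $A$ there are {\sc Borel} sets $B$ and $N$ such that
$A\bigtriangleup B\subseteq N$ and $\QQQ$ forces $\dot y\notin N$.
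\end{scor}

The proof of \ref{ccc} needs less than $\AD$. {\it Strong {\sc Turing}
determinacy}, $\sTD$, says that every cofinal set contains a pointed perfect
set. It gives the conclusion of \ref{Martin}, and it implies {\sc Turing}
determinacy. By a theorem of {\sc Woodin} (see \cite{PWY}, section 1), {\sc
Turing} determinacy is equivalent to $\AD$ under $\DCR+{\bf V}=\bL(\RRR)$. So
$\sTD$ implies $\AD$ in $\bL(\RRR)$. A projective c.c.c.\ ideal belongs to
$\bL(\RRR)$ and is c.c.c.\ there, because countable families of {\sc Borel}
sets are coded by reals. Hence \ref{inversion} and the measurability of
projective sets hold in $\bL(\RRR)$, and therefore in ${\bf V}$. The proofs of
\ref{reduction} and \ref{ccc} use nothing else except (A2) and \ref{Martin}.
We obtain the following extension of the results on measure and category in
\cite{PWY}.

\begin{scor}
Assume $\sTD$. Then ${\sf U}(I)$ holds for every projective c.c.c.\ ideal $I$.
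\end{scor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Summary and Questions}\label{Summ}

Call $A$ {\it $I$--regular} if every positive {\sc Borel} set has a positive
{\sc Borel} subset which is contained in $A$ or disjoint from $A$. For c.c.c.\
ideals this is the same as $I$--measurability. The table lists hypotheses
which make all sets $I$--regular. In the third line we use that under $\AD^+$
every set has the form considered in \ref{Suslin}.

\begin{center}
\begin{tabular}{|l||c|c|}
\hline
\rule[-2mm]{0mm}{6.5mm}Ideal & Hypothesis & Source\\ \hline\hline
\rule[-2mm]{0mm}{6.5mm}proper & ${\sf DC}+\ADR$ & \cite{I22}\\ \hline
\rule[-2mm]{0mm}{6.5mm}proper and ${\bf\Delta}^2_1$ & ${\sf DC}+\AD^+$ &
\cite{I22}\\ \hline
\rule[-2mm]{0mm}{6.5mm}c.c.c. & $\AD^+$ & \ref{Suslin}\\ \hline
\rule[-2mm]{0mm}{6.5mm}c.c.c.\ and projective & $\DCR+\AD$, or $\DCR+\sTD$ &
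section \ref{cccsec}\\ \hline
\rule[-2mm]{0mm}{6.5mm}$\sigma$--linked & $\DCR+\AD$ & \ref{linked}\\ \hline
\end{tabular}
\end{center}

In \ref{ccc}, the definability of $I$ serves to choose good keys by a
function whose images we already know to be measurable. In \ref{linked} no
choice of this kind is needed. We have not been able to combine the two
arguments.

\begin{sques}
Does $\DCR+\AD$ imply that all sets are $I$--measurable for every c.c.c.\
ideal $I$?
\end{sques}

The Main Theorem also applies indirectly to ideals without the chain
condition. Suppose that each $J$--positive {\sc Borel} set is conull for some
ideal $I\supseteq J$ which is $\sigma$--linked, or projective and c.c.c. Then
all sets are $J$--regular. This is the mechanism behind the implication from
{\sc Hechler} to {\sc Laver} measurability in \cite{BL99}. For {\sc Mathias}
forcing no {\sc Suslin} c.c.c.\ forcing can serve in this way: a real avoiding
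all {\sc Ramsey} null {\sc Borel} sets of the ground model is split by no
ground model set, and {\sc Suslin} c.c.c.\ forcings add no such reals
\cite{JS88}. So the following is still open, already for {\sc Mathias}
forcing.

\begin{sques}
Does ${\sf DC}+\AD$ imply that all sets are $I$--regular for every projective
ideal $I$ such that $\PPP_I$ is proper?
\end{sques}

\end{document}
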